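\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\def\per{{\rm per}}
\def\ep{\varepsilon}
\def\bs{\bar\sigma}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Poisson approximation for permutations]{The exact order of the Poisson approximation for permutations with restricted positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute factors, the total variation distance, the relative entropy and the $\chi^2$-distance between the diagonal sum of a Bernoulli matrix along a random permutation and the Poisson law with the same mean. No condition is imposed on the matrix. For 0-1 matrices the answers depend on the mean and the variance only, with a single exception, the classical problem of coincidences.
\end{abstract}

\maketitle

\section{\bf Introduction}

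Let $X_{ij}$ ($1\le i,j\le n$, $n\ge2$) be independent random variables, equal to $1$ with probability $p_{ij}$ and to $0$ otherwise. Given an independent, uniformly distributed permutation $\Pi$ of $\{1,\dots,n\}$, consider the diagonal sum
$$
W=X_{1\Pi(1)}+\dots+X_{n\Pi(n)}.
$$
If every $p_{ij}$ is $0$ or $1$, the matrix is called a board, and $W$ counts the cells of the board hit by $\Pi$. This setting includes Montmort's problem of coincidences (the identity matrix), the m\'enage problem, and the matching of two decks of cards. If $p_{ij}$ does not depend on $j$, then $W$ is an arbitrary sum of independent Bernoulli variables.

The probabilities $w_k=\P\{W=k\}$ are the coefficients of a permanent, so one usually replaces them with
$$
v_k=\P\{Z=k\}=\frac{\lambda^k}{k!}\,e^{-\lambda},\qquad \lambda=\E W=\frac1n\sum_{i,j}p_{ij}>0.
$$
We write
$$
\sigma^2=\Var(W),\qquad \delta=\lambda-\sigma^2,\qquad \theta=\delta/\lambda,
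$$
and note that always $0\le\theta\le1$ (Lemma 2.1). The first general bounds on the total variation distance
$$
d(W,Z)=\frac12\sum_{k\ge0}|w_k-v_k|
$$
are due to Chen \cite{Ch}. They were sharpened by Barbour, Holst and Janson for boards, and Roos extended their inequality to all matrices.

\head{Theorem 1.1} \cite[Theorem 4.A]{BHJ}, \cite{R1}. {\sl For every matrix,
$$
d(W,Z)\le\frac{1-e^{-\lambda}}{\lambda}\Big(\frac{n-2}{n}\,\delta+\frac{2\lambda^2}{n}\Big).
$$}

Below, $c$ and $C$ are positive absolute constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. For independent summands, the theorem of Barbour and Hall \cite{BH} gives the exact order
\begin{equation}
d(W,Z)\asymp\frac{\delta}{\max(1,\lambda)}. \tag{1.1}
\end{equation}
Roos \cite{R1} observed that (1.1) extends to matrices with monotone columns, for which $W$ is again a Bernoulli convolution by \cite{BHVW}. He also refined Theorem 1.1 and obtained a second order approximation, which identifies the leading term of $d(W,Z)$ in several asymptotic regimes. See also \cite[Chapters 3--4]{BHJ}, \cite{CDM} and \cite{St}.

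The order of the error for an arbitrary matrix is left undetermined by these results. As noted in \cite{R1}, (1.1) is false in general, since the identity matrix has $\delta=0$. For this matrix the distance is of order $2^n/(n+1)!$, while the two bounds of \cite{R1} give $1/n$ and $1/n^2$. Our first theorem settles the question. Put
$$
N=n+1,\qquad \mu=\min(1,\lambda),\qquad \tau_n(x)=\frac{(2x)^N}{N!}.
$$

\head{Theorem 1.2.} {\sl For every matrix,
$$
d(W,Z)\asymp\frac{\delta}{\max(1,\lambda)}+\tau_n(\mu).
$$}

For $\lambda\ge2$, the upper bound can also be deduced from Theorem 1.1. What is new here is the upper bound for $\lambda\le2$ and the validity of the lower bound for all matrices.

Our main concern is the same question for the relative entropy and the Pearson distance,
$$
D(W\|Z)=\sum_{k\ge0}w_k\log\frac{w_k}{v_k},\qquad \chi^2(W,Z)=\sum_{k\ge0}\frac{(w_k-v_k)^2}{v_k}.
$$
They are related by $2d^2\le D\le\log(1+\chi^2)$. For independent summands, bounds on these distances were obtained in \cite{KHJ} and \cite{ZH}, among others, and the lower bound $D\ge\theta^2/4$ comes from \cite{HJK}. In that case Bobkov, Chistyakov and G\"otze \cite{BCG1}, \cite{BCG2} proved that
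\begin{equation}
D\asymp\theta^2(1+\log F),\qquad \chi^2\asymp\theta^2\sqrt F,\qquad F=\frac{\max(1,\lambda)}{\max(1,\sigma^2)}. \tag{1.2}
\end{equation}
We know of no published bounds of this type for general diagonal sums. The correction needed in this case is
$$
\eta_n(x)=\frac{x^N}{N!}\sum_{m=0}^N\binom Nm\frac{x^m}{m!}\ \le\ e^x\,\tau_n(x).
$$

\head{Theorem 1.3.} {\sl For every matrix,
$$
D(W\|Z)\asymp\theta^2(1+\log F)+\eta_n(\mu),\qquad
\chi^2(W,Z)\asymp\theta^2\sqrt F+\eta_n(\mu).
$$}

The terms $\tau_n(\mu)$ and $\eta_n(\mu)$ are the orders of the distances when the matrix is $\mu$ times the identity. Among boards, there is no other obstruction.

\head{Corollary 1.4.} {\sl The relations $(1.1)$ and $(1.2)$ hold for every matrix with $\lambda\ge2$, and for every board which is not a permutation matrix.}

\medskip
The generating function of $W$ may have non-real zeros, so it does not split into Bernoulli factors. We use the zeros of the rook polynomial instead. It turns out that $\delta$ is proportional to the empirical variance of their reciprocals, and that the first $n$ Charlier coefficients of $W$ are normalized elementary symmetric functions of the centered reciprocals. This suffices when $\theta$ is small. For the remaining range we prove a non-uniform bound on $w_k$. Put $\bs=\max(1,\sigma)$.

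\head{Theorem 1.5.} {\sl Let $n\ge150$ and $B=3\min(\bs^2,\lambda/2)$. For all $k\ge0$,
$$
w_k\le\frac{C}{\bs}\,\exp\Big\{-\min\Big(\frac{(k-\lambda)^2}{2B},\,\frac{|k-\lambda|}{50}\Big)\Big\}.
$$}

Section 2 derives the formula for the generating function. Section 3 treats $\lambda\le2$, and Section 4 treats small $\theta$ and proves Theorem 1.2. Theorems 1.5 and 1.3 are proved in Sections 5 and 6. Section 7 contains Corollary 1.4, the asymptotic constants and some examples. We make no attempt to optimize the absolute constants.

\section{\bf Rook Polynomials and Generating Functions}

Let $r_k$ be the sum of the products $p_{i_1j_1}\cdots p_{i_kj_k}$ over all sets of $k$ cells lying in distinct rows and distinct columns, with $r_0=1$. Writing $(n)_k=n!/(n-k)!$, we have
\begin{equation}
\E\binom Wk=\frac{r_k}{(n)_k},\qquad 0\le k\le n. \tag{2.1}
\end{equation}
By the theorem of Heilmann and Lieb \cite{HL}, see also \cite{N}, the rook polynomial $\sum r_kx^k$ of a matrix with non-negative entries has only real zeros. Hence
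\begin{equation}
\sum_{k=0}^nr_kx^k=\prod_{i=1}^n(1+t_ix),\qquad t_i\ge0. \tag{2.2}
\end{equation}
Since $\sum t_i=r_1=n\lambda$, the numbers $s_i=t_i-\lambda$ have sum zero.

\head{Lemma 2.1.} {\sl We have
\begin{equation}
\delta=\frac{1}{n(n-1)}\sum_{i=1}^ns_i^2,\qquad \lambda-1\le(n-1)\,\theta. \tag{2.3}
\end{equation}
Moreover, $w_k\le e^\lambda v_k$ for all $k$, and therefore $1+\chi^2(W,Z)\le e^\lambda$.}

\head{Proof.} By (2.1) and (2.2),
$$
\E\,W(W-1)=\frac{n^2\lambda^2-\sum t_i^2}{n(n-1)}=\lambda^2-\frac{\sum s_i^2}{n(n-1)},
$$
which is the identity in (2.3). Next, $\sum t_i^2=r_1^2-2r_2$ is the total weight of the ordered pairs of cells sharing a row or a column. If $R_i$ and $R_j'$ are the row and column sums, this gives
\begin{equation}
n(n-1)\,\delta=\sum_iR_i^2+\sum_jR_j'^{\,2}-\sum_{i,j}p_{ij}^2-n\lambda^2. \tag{2.4}
\end{equation}
Each of the first two sums is at least $n\lambda^2$, and the third is at most $n\lambda$. This proves the inequality in (2.3). Finally, Maclaurin's inequality gives $r_k\le\binom nk\lambda^k$, so $w_k\le\E\binom Wk\le\lambda^k/k!$. \qed

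\medskip
Define numbers $e_j$ and $\gamma_j$ by
$$
Q(x)=\prod_{i=1}^n(x+s_i)=\sum_{j=0}^ne_jx^{n-j},\qquad \gamma_j=\frac{e_j}{(n)_j}.
$$
Then $\gamma_0=1$, $\gamma_1=0$ and $\gamma_2=-\delta/2$. Let $g(w)=\E\,w^W$, and let $\exp_m(y)=\sum_{l\le m}y^l/l!$. We always write $z=w-1$.

\head{Proposition 2.2.} {\sl For all complex $z$,
\begin{equation}
g(1+z)=\sum_{j=0}^n\gamma_jz^j\exp_{n-j}(\lambda z)=e^{\lambda z}\big(H(z)-T(z)\big), \tag{2.5}
\end{equation}
where
$$
H(z)=\sum_{j=0}^n\gamma_jz^j,\qquad T(z)=\frac{z^N}{n!}\int_0^\lambda e^{-xz}\,Q(x)\,dx.
$$}

\head{Proof.} It is enough to take $z>0$. By (2.1) and (2.2),
$$
n!\,g(1+z)=\int_0^\infty e^{-u}\prod_i(u+zt_i)\,du=e^{\lambda z}\int_{\lambda z}^\infty e^{-u}\prod_i(u+zs_i)\,du.
$$
(The first integral is the classical one of rook theory; it was combined with the reality of the zeros in \cite{GM}.) The last product equals $\sum_j e_jz^ju^{n-j}$. The first formula now follows from $e^y\int_y^\infty e^{-u}u^m\,du=m!\,\exp_m(y)$. For the second, write $\int_{\lambda z}^\infty=\int_0^\infty-\int_0^{\lambda z}$ and substitute $u=xz$ in the last integral. \qed

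\head{Lemma 2.3.} {\sl For $2\le j\le n$ and $0\le x\le\lambda$,
\begin{equation}
|\gamma_j|\le(21\,\delta/j)^{j/2},\qquad |Q(x)|\le(\lambda^2+n\delta)^{n/2}. \tag{2.6}
\end{equation}
If $\lambda\ge2$, then
\begin{equation}
\theta\ge\frac1{n-1},\qquad \lambda\le2n\theta,\qquad \lambda^2+n\delta\le3n\theta\lambda. \tag{2.7}
\end{equation}}

\head{Proof.} For the first bound we argue as Shorgin \cite{Sh} did for independent summands. Put $S=\sum s_i^2\le n^2\delta$; we may assume $S>0$. Since $|1+s_iz|^2\le\exp\{2s_i{\rm Re}\,z+s_i^2|z|^2\}$ and $\sum s_i=0$,
$$
\Big|\sum_je_jz^j\Big|=\prod_i|1+s_iz|\le e^{S|z|^2/2}.
$$
Cauchy's estimate on the circle $|z|^2=j/S$ gives $|e_j|\le(eS/j)^{j/2}$. It remains to use $(n)_j\ge(n!)^{j/n}\ge(n/e)^j$ and $e^3<21$.

By the inequality between the geometric and arithmetic means,
$$
Q(x)^2\le\Big(\frac1n\sum_i(x+s_i)^2\Big)^n=\big(x^2+(n-1)\delta\big)^n.
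$$
Finally, (2.7) follows from (2.3), because $\lambda\le2(\lambda-1)$ for $\lambda\ge2$. \qed

\medskip
We shall use Parseval's identity for the Charlier polynomials, cf.\ \cite{ZH}. If $(a_k)$ is a real sequence with $\sum a_k^2/v_k<\infty$, and
$$
\Phi(z)=e^{-\lambda z}\sum_{k\ge0}a_k(1+z)^k=\sum_{j\ge0}b_jz^j,
$$
then
\begin{equation}
\sum_{k\ge0}\frac{a_k^2}{v_k}=\|\Phi\|^2,\qquad\text{where}\quad \|\Phi\|^2=\sum_{j\ge0}\frac{j!\,b_j^2}{\lambda^j}. \tag{2.8}
\end{equation}
For $a_k=w_k-v_k$ we have $\Phi=H-1-T$. Since $H$ has degree at most $n$ and $T$ vanishes to order at least $n+1$ at the origin,
\begin{equation}
\chi^2(W,Z)=\sum_{j=2}^n\frac{j!\,\gamma_j^2}{\lambda^j}+\|T\|^2\ \ge\ \frac{\theta^2}{2}. \tag{2.9}
\end{equation}

\section{\bf Bounded Means}

In this section $\lambda\le2$, so that $\delta\le2$ and $1\le F\le2$. From now on, $\theta_0=1/400$. Let $w_k^*$ be the coefficient of $w^k$ in $\exp_n(\lambda z)$, which is the term $j=0$ of the sum in (2.5). The numbers $w_k^*$ need not be non-negative.

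\head{Lemma 3.1.} {\sl We have $\sum_k|w_k-w_k^*|\le C\delta$. If $\theta\le\theta_0$, then also
$$
\sum_k\frac{(w_k-w_k^*)^2}{v_k}\le C\theta^2.
$$}

\head{Proof.} The sequence $w_k-w_k^*$ has the generating function
$$
\sum_{j=2}^n\gamma_j\sum_{l=0}^{n-j}\frac{\lambda^l}{l!}\,z^{j+l}.
$$
The coefficients of $z^p=(w-1)^p$ have $\ell^1$-norm $2^p$. By (2.6),
$$
\sum_k|w_k-w_k^*|\le e^{2\lambda}\sum_{j\ge2}(84\,\delta/j)^{j/2}\le C\delta.
$$
The squared $\ell^2$-norm of the same coefficients, with weights $1/v_k$, is
$$
\sum_k\binom pk^2\frac1{v_k}=\frac{e^\lambda p!}{\lambda^p}\sum_m\binom pm\frac{\lambda^m}{m!}\le e^{2\lambda}\,p!\,\Big(\frac2\lambda\Big)^p.
$$
Using $(j+l)!\le2^{j+l}j!\,l!$ and $j!\le j^j$, we bound the weighted norm of $w_k-w_k^*$ by
$$
e^\lambda\sum_{j=2}^n|\gamma_j|\sqrt{j!}\,\Big(\frac4\lambda\Big)^{j/2}\sum_{l\ge0}\frac{(4\lambda)^{l/2}}{\sqrt{l!}}\le C\sum_{j\ge2}(84\,\theta)^{j/2}\le C\theta.
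$$
\qed

\head{Lemma 3.2.} {\sl We have
$$
\sum_k|w_k^*-v_k|\asymp\tau_n(\lambda),\qquad \sum_k\frac{(w_k^*-v_k)^2}{v_k}\asymp\eta_n(\lambda).
$$}

\head{Proof.} Here $w_k^*=\frac{\lambda^k}{k!}\exp_{n-k}(-\lambda)$ for $k\le n$, and $w_k^*=0$ for $k>n$. By Taylor's formula with the Lagrange remainder, for $0\le k\le N$,
$$
|w_k^*-v_k|=\frac{\lambda^N}{k!\,(N-k)!}\,e^{-\xi_k}\qquad\text{with some }\xi_k\in[0,\lambda].
$$
Summation over $k\le N$ gives the two stated orders. The terms with $k>N$ add $\P\{Z>N\}\le\lambda^N/N!$ to either sum, which does not change the orders. \qed

\medskip
The two lemmas imply
\begin{equation}
d(W,Z)\le C\big(\delta+\tau_n(\lambda)\big),\qquad \tau_n(\lambda)\le C\big(d(W,Z)+\delta\big). \tag{3.1}
\end{equation}
We also need to pass from $\lambda$ to $\mu$ when $1<\lambda\le2$. In that case $\tau_n(\lambda)=\lambda^N\tau_n(1)$ and $\eta_n(\lambda)\le\lambda^{2N}\eta_n(1)$. By (2.3), $\lambda^N-1\le N2^n(\lambda-1)\le N^22^n\theta$. Since $\tau_n(1)$ and $\eta_n(1)$ are at most $e2^N/N!$, we get
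\begin{equation}
0\le\tau_n(\lambda)-\tau_n(\mu)\le C\delta,\qquad 0\le\sqrt{\eta_n(\lambda)}-\sqrt{\eta_n(\mu)}\le C\theta. \tag{3.2}
\end{equation}
For $\lambda\le1$ these inequalities are trivial.

\head{Proposition 3.3.} {\sl If $\lambda\le2$, then $D(W\|Z)\asymp\chi^2(W,Z)\asymp\theta^2+\eta_n(\mu)$.}

\head{Proof.} For $\theta\le\theta_0$, Lemmas 3.1 and 3.2 give
$$
\chi^2\le C\big(\theta^2+\eta_n(\lambda)\big),\qquad \eta_n(\lambda)\le C(\chi^2+\theta^2).
$$
Together with (2.9) and (3.2), this proves the assertion for $\chi^2$. For $\theta>\theta_0$, both $\chi^2$ and $\theta^2+\eta_n(\mu)$ are of order one, by (2.9) and Lemma 2.1.

Finally,
\begin{equation}
D(W\|Z)=\sum_kv_k\,\varphi\Big(\frac{w_k}{v_k}-1\Big),\qquad \varphi(x)=(1+x)\log(1+x)-x. \tag{3.3}
\end{equation}
By Lemma 2.1, the arguments of $\varphi$ lie in $[-1,e^2-1]$, where $\varphi(x)\asymp x^2$. \qed

\section{\bf Charlier Expansions. Proof of Theorem 1.2}

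For $1\le m\le n$, let $v_k^{(m)}$ be the coefficient of $w^k$ in $e^{\lambda z}\sum_{j\le m}\gamma_jz^j$. Thus $v_k^{(1)}=v_k$, while $m=2$ gives the signed measure studied in \cite{R1}.

\head{Proposition 4.1.} {\sl If $\lambda\ge2$ and $\theta\le\theta_0$, then $n>400$ and
\begin{equation}
\sum_k\frac{(w_k-v_k^{(m)})^2}{v_k}\le2\,(21\,\theta)^{m+1}+C\theta^{n/2}. \tag{4.1}
\end{equation}
In particular, $\chi^2(W,Z)=\theta^2/2+O(\theta^3)$ with an absolute implied constant.}

\head{Proof.} The bound on $n$ follows from (2.7). By (2.8), the left-hand side of (4.1) equals
$$
\sum_{m<j\le n}\frac{j!\,\gamma_j^2}{\lambda^j}+\|T\|^2,
$$
and the $j$-th term is at most $(21\,\theta)^j$ by (2.6). For $0\le x\le\lambda$,
$$
\|z^Ne^{-xz}\|^2=\sum_{l\ge0}\frac{x^{2l}}{l!^2}\,\frac{(N+l)!}{\lambda^{N+l}}\le N!\,\Big(\frac2\lambda\Big)^Ne^{2\lambda}.
$$
Hence Minkowski's inequality, (2.6) and (2.7) give
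$$
\|T\|^2\le\frac{\lambda^2}{n!^2}\,(3n\theta\lambda)^n\,N!\,\Big(\frac2\lambda\Big)^Ne^{2\lambda}
=2\lambda N\,\frac{(6n\theta)^n}{n!}\,e^{2\lambda}\le2nN\big(6e^{1+4\theta}\theta\big)^n.
$$
Since $6e^{1+4\theta}\theta\le17\,\theta\le\frac{17}{20}\sqrt\theta$, this is at most $C\theta^{n/2}$. The last assertion is the case $m=2$, combined with (2.9). \qed

\head{Proposition 4.2.} {\sl For every matrix, $\delta/\max(1,\lambda)\le C\,d(W,Z)$.}

\head{Proof.} Write $d=d(W,Z)$ and $\Delta=\delta/\max(1,\lambda)\le1$. Given $0<\ep\le\frac1{10}$, choose $w$ on the unit circle so that $|z|^2=\ep^2/\max(1,\lambda)$. Then ${\rm Re}\,z=-|z|^2/2$, and so $|e^{-xz}|\le2$ for $0\le x\le\lambda$. Since $|g(w)-e^{\lambda z}|\le2d$, (2.5) gives
$$
|H(z)-1-T(z)|\le4d.
$$
By (2.6), $|H(z)-1+\delta z^2/2|\le C\ep^3\Delta$. Therefore
\begin{equation}
\tfrac12\,\ep^2\Delta\le4d+C\ep^3\Delta+|T(z)|, \tag{4.2}
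\end{equation}
where, again by (2.6),
$$
|T(z)|\le\frac{2\lambda|z|^N}{n!}\,(\lambda^2+n\delta)^{n/2}.
$$
If $\lambda\ge2$, then (2.7), $\lambda\le n$ and $N\ge3$ show that
$$
|T(z)|\le\frac{2\ep^3\sqrt n\,(3n\theta)^{n/2}}{n!}\le C\ep^3\theta=C\ep^3\Delta.
$$
If $\lambda\le2$, then by (3.1),
$$
|T(z)|\le\frac{2\lambda\ep^3}{n!}\Big((2\lambda^2)^{n/2}+(2n\delta)^{n/2}\Big)\le C\ep^3\big(\tau_n(\lambda)+\delta\big)\le C\ep^3(d+\Delta).
$$
In both cases, the claim follows from (4.2) by taking $\ep$ to be a sufficiently small absolute constant. \qed

\head{Proof of Theorem 1.2.} For $\lambda\le2$, combine Proposition 4.2 with (3.1) and (3.2). For $\lambda\ge2$ we have $\theta\ge1/n$, whence
\begin{equation}
\tau_n(\mu)\le C\theta,\qquad \eta_n(\mu)\le C\theta^2\qquad(\lambda\ge2). \tag{4.3}
\end{equation}
So we only need $d\asymp\theta$. The lower bound is Proposition 4.2. The upper bound follows from $4d^2\le\chi^2$ and Proposition 4.1 if $\theta\le\theta_0$, and from $d\le1$ otherwise. \qed

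\section{\bf Non-Uniform Bounds. Proof of Theorem 1.5}

We apply Cauchy's formula on a circle whose radius depends on $k$, as was done for independent summands in \cite{BCG1}. In place of the product formula available there, we use two known inequalities for permanents.

The first is due to Bristiel and Caputo \cite[Corollary 1.14]{BC}. If $a_{ij}\ge0$, $q\ge1$ and $n!\ge n^{n/q}$, then
\begin{equation}
\frac1{n!}\,\per(a_{ij})\le\prod_{i=1}^n\Big(\frac1n\sum_{j=1}^na_{ij}^q\Big)^{1/q}. \tag{5.1}
\end{equation}
We take $q=5/4$. This is allowed for $n\ge150>e^5$, since $n!\ge(n/e)^n$.

The second is due to Roos \cite[Section 1.4]{R2}. For $i\ne i'$ and $j\ne j'$, let $U=U_{ii'jj'}$ be equal to $X_{ij}+X_{i'j'}$ or to $X_{ij'}+X_{i'j}$, according to an independent fair coin. Then, for real $t$,
\begin{equation}
|\E\,e^{itW}|\le\Big({\rm Ave}\,|\E\,e^{itU}|^2\Big)^{\lfloor n/2\rfloor/2}, \tag{5.2}
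\end{equation}
where the average runs over all such quadruples.

Put $b_{ij}=p_{ij}-(R_i+R_j'-\lambda)/n$. This matrix has zero row and column sums. Conditioning on $\Pi$ and using Hoeffding's formula for the variance of a permutation sum, we have
\begin{equation}
\sigma^2=\frac1n\sum_{i,j}p_{ij}(1-p_{ij})+\frac1{n-1}\sum_{i,j}b_{ij}^2. \tag{5.3}
\end{equation}
We study the entire function $f(\zeta)=\E\,e^{\zeta(W-\lambda)}$, first on the two axes.

\head{Lemma 5.1.} {\sl For real $t$, $|f(it)|\le\exp\{-\frac16\sigma^2\sin^2t\}$.}

\head{Proof.} Let $U'$ be an independent copy of $U$. Since $|e^{ikt}-1|\ge|k\sin t|$ for integers $|k|\le2$,
$$
|\E\,e^{itU}|^2=1-\tfrac12\,\E\,|e^{it(U-U')}-1|^2\le1-\Var(U)\sin^2t.
$$
The variance of $U$ is half the sum of $p(1-p)$ over the four cells, plus $\frac14(b_{ij}+b_{i'j'}-b_{ij'}-b_{i'j})^2$. Hence, by (5.3),
$$
{\rm Ave}\,\Var(U)=\frac2{n^2}\sum_{i,j}p_{ij}(1-p_{ij})+\frac1{(n-1)^2}\sum_{i,j}b_{ij}^2\ \ge\ \frac{\sigma^2}n.
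$$
Now apply (5.2) and $\lfloor n/2\rfloor\ge n/3$. \qed

\head{Lemma 5.2.} {\sl Let $n\ge150$ and $q=5/4$. For all real $a$,
\begin{equation}
\log\E\,e^{aW}\le\frac\lambda q\,(e^{qa}-1). \tag{5.4}
\end{equation}
If $|a|\le1/20$, then
\begin{equation}
\log f(a)\le\min\Big(\frac54\,\sigma^2,\ \frac23\,\lambda\Big)\,a^2. \tag{5.5}
\end{equation}}

\head{Proof.} Apply (5.1) to $a_{ij}=\E\,e^{aX_{ij}}$. By Jensen's inequality, $a_{ij}^q\le1+p_{ij}(e^{qa}-1)$, and (5.4) follows. For $|a|\le1/20$, it gives
$$
\log f(a)\le\frac{q}{2}\,e^{q|a|}\lambda a^2\le\frac58\,e^{1/16}\lambda a^2\le\frac23\,\lambda a^2.
$$

Next, let $Y_{ij}=X_{ij}-p_{ij}+b_{ij}$. Then
$$
|Y_{ij}|\le2,\qquad \sum_j\E\,Y_{ij}=0,\qquad \sum_iY_{i\Pi(i)}=W-\lambda.
$$
Apply (5.1) to $a_{ij}=\E\,e^{aY_{ij}}$, and use Jensen's inequality together with $e^y\le1+y+y^2$ for $|y|\le1$. By (5.3), we obtain
$$
\log f(a)\le\frac{qa^2}n\sum_{i,j}\E\,Y_{ij}^2\le q\sigma^2a^2.
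$$
\qed

\medskip
The next step is a variant of the three lines theorem. It carries the decay in Lemma 5.1 to nearby vertical lines, at a small cost in the constant of (5.5).

\head{Lemma 5.3.} {\sl If $n\ge150$, $|a|\le1/25$ and $t$ is real, then
$$
|f(a+it)|\le\exp\Big\{\frac{Ba^2}2-\frac{\sigma^2\sin^2t}{60}\Big\}.
$$}

\head{Proof.} The case $a=0$ is covered by Lemma 5.1, and for $a<0$ one may work with $f(-\zeta)$. So let $a>0$ and $A=9a/8<1/20$. On the strip $0\le x\le A$, consider the harmonic function
$$
u(x+it)=\frac xA\log f(A)-\frac{\sigma^2}{12}\Big(1-\frac xA-\rho(x)\cos2t\Big),\qquad
\rho(x)=\frac{\sinh 2(A-x)}{\sinh2A}.
$$
We have $\log|f|\le u$ on the line $x=0$ by Lemma 5.1, and on the line $x=A$ because $|f(A+it)|\le f(A)$. The difference $\log|f|-u$ is subharmonic and $2\pi$-periodic in $t$. By the maximum principle, it is non-positive in the whole strip.

The convexity of $\sinh$ on $[0,\infty)$ gives $\rho(x)\le1-x/A$. Hence the bracket in the definition of $u$ is at least $2\rho(x)\sin^2t$. Also, $\rho(a)\ge(2A/9)/\sinh2A\ge1/10$. Therefore
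$$
\log|f(a+it)|\le\frac89\log f(A)-\frac{\sigma^2\sin^2t}{60}.
$$
By (5.5), the first term is at most $\min(\frac{45}{32}\sigma^2,\frac34\lambda)\,a^2\le Ba^2/2$. \qed

\head{Proof of Theorem 1.5.} Put $x=k-\lambda$. Cauchy's formula on the circle of radius $e^a$ reads
$$
w_k=\frac1{2\pi}\int_{-\pi}^\pi f(a+it)\,e^{-(a+it)x}\,dt.
$$
Since $\int_{-\pi}^\pi\exp\{-\sigma^2\sin^2t/60\}\,dt\le C/\bs$, Lemma 5.3 yields
$$
w_k\le\frac C{\bs}\,\exp\Big\{\frac{Ba^2}2-ax\Big\},\qquad |a|\le\frac1{25}.
$$
Take $a=x/B$ if $|x|\le B/25$, and $a={\rm sign}(x)/25$ otherwise. \qed

\section{\bf Proof of Theorem 1.3}

\head{Proposition 6.1.} {\sl For every matrix, $1+\chi^2(W,Z)\le C\sqrt F$.}

\head{Proof.} If $\lambda\le150$, this follows from Lemma 2.1. Let $\lambda>150$. Then $n>150$ and $\sqrt F=\sqrt\lambda/\bs$. By Stirling's inequality $k!\le e\,k^{k+1/2}e^{-k}$ ($k\ge1$),
\begin{equation}
v_k\ge\frac{e^{-\lambda h(k/\lambda)}}{e\sqrt{k+1}},\qquad h(y)=y\log y-y+1,\qquad k\ge0. \tag{6.1}
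\end{equation}
We split the sum $1+\chi^2=\sum w_k^2/v_k$ according to the size of $x=k-\lambda$.

Let $|x|\le\lambda/50$, and put $M(x)=\min(x^2/B,|x|/25)$. Since $B\le3\lambda/2$, we have $x^2/\lambda\le\frac32M(x)$. Since $h''(y)=1/y\le50/49$ in the relevant range,
$$
\lambda h(k/\lambda)\le0.52\,\frac{x^2}\lambda\le\frac45\,M(x).
$$
Theorem 1.5 and (6.1) now give
$$
\frac{w_k^2}{v_k}\le\frac{C\sqrt\lambda}{\bs^2}\,e^{-M(x)/5}.
$$
The sum of $e^{-M(x)/5}$ over $k$ is at most $C(1+\sqrt B)\le C\bs$. So this range contributes at most $C\sqrt F$.

Let $|x|>\lambda/50$. Markov's inequality and (5.4) with $e^{qa}=k/\lambda$ (or $a\to-\infty$ when $k=0$) give $w_k\le\exp\{-\frac45\lambda h(k/\lambda)\}$. By convexity, $\lambda h(k/\lambda)\ge c|x|$ in this range. Hence, by (6.1),
$$
\frac{w_k^2}{v_k}\le e\sqrt{k+1}\,\exp\Big\{-\frac35\,\lambda h(k/\lambda)\Big\}\le e\sqrt{51|x|+1}\ e^{-c|x|}.
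$$
These terms have a bounded sum, and $F\ge1$. \qed

\head{Proof of Theorem 1.3.} The case $\lambda\le2$ is Proposition 3.3. Let $\lambda\ge2$. In view of (4.3), we have to prove (1.2).

For the upper bounds, use Proposition 4.1 if $\theta\le\theta_0$, and Proposition 6.1 if $\theta>\theta_0$. In both cases, $D\le\log(1+\chi^2)$ gives the bound on $D$.

For the lower bounds, let $I=\{k:|k-\lambda|\le2\bs\}$. By Chebyshev's inequality and the standard bound $\max_kv_k\le C/\sqrt\lambda$,
$$
\alpha=\P\{W\in I\}\ge\frac34,\qquad \beta=\P\{Z\in I\}\le\frac C{\sqrt F}.
$$
The Cauchy--Schwarz inequality and the log-sum inequality give
$$
1+\chi^2\ge\frac{\alpha^2}\beta\ge c\sqrt F,\qquad D\ge\alpha\log\frac1\beta-\log2\ge\frac38\log F-C.
$$
Since $\theta\le1$, these bounds suffice when $F$ exceeds a large absolute constant. For smaller $F$, use $\chi^2\ge\theta^2/2$, and $D\ge2d^2\ge c\theta^2$, which follows from Proposition 4.2. \qed

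\section{\bf Boards. Asymptotic Constants}

\head{Proof of Corollary 1.4.} For $\lambda\ge2$, apply (4.3). Consider a board with $\lambda\le2$.

If $\delta=0$, then (2.3) shows that $\lambda\le1$ and that all $t_i$ are equal to $\lambda>0$. Thus $r_n>0$, so the board contains a permutation matrix. As it has only $n\lambda\le n$ cells, it is a permutation matrix.

If $\delta>0$, then $n^2(n-1)\delta$ is a positive integer by (2.4). Hence $\theta$ and $\delta/\max(1,\lambda)$ are at least $1/(2n^3)$. On the other hand, $\tau_n(\mu)$ and $\eta_n(\mu)$ are at most $e2^N/N!\le Cn^{-6}$. So these terms may be dropped from Theorems 1.2 and 1.3. \qed

\medskip
For small $\theta$, the leading constants are the same as for the binomial law.

\head{Proposition 7.1.} {\sl If $\lambda\ge2$ and $\theta\le\theta_0$, then, with absolute implied constants,
$$
\chi^2(W,Z)=\frac{\theta^2}2+O(\theta^3),\qquad D(W\|Z)=\frac{\theta^2}4+O(\theta^3).
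$$}

\head{Proof.} The first relation is part of Proposition 4.1. By (4.1) with $m=2$,
$$
\frac{w_k}{v_k}-1=\theta\,\psi(k)+y_k,\qquad \psi(k)=\frac{k-(k-\lambda)^2}{2\lambda},\qquad \sum_kv_ky_k^2\le C\theta^3.
$$
Also, $\E\,|\psi(Z)|^3\le C$ for $\lambda\ge2$. The function $\varphi$ in (3.3) satisfies
$$
|\varphi(x+y)-\tfrac12(x+y)^2|\le C\min\big(|x+y|^2,|x+y|^3\big)\le8C\,(|x|^3+y^2)
$$
whenever $x+y\ge-1$. Taking $x=\theta\psi(k)$ and $y=y_k$, and summing with the weights $v_k$, we get $|D-\chi^2/2|\le C\theta^3$. \qed

\medskip
As an example, take a board with $r\ge2$ cells in every row and column. By (2.4), $\lambda=r$ and $\theta=(r-1)/(n-1)$. For the m\'enage problem, $r=2$ and $D=1/(4n^2)+O(n^{-3})$. For $r=n-1$ we have $\sigma^2=1$, so that $D\asymp\log n$ and $\chi^2\asymp\sqrt n$.

Removing one cell from the identity matrix gives $\delta=1/n^2$. Then $d\asymp n^{-2}$ and $D\asymp\chi^2\asymp n^{-4}$, whereas for the identity matrix itself all three distances decay faster than exponentially.

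\end{document}
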